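# A short proof of a linear diameter bound for the Kakimizu complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Shen proved that the Kakimizu complex of an atoroidal knot of genus $g\ge1$ has diameter at most $6g-4$. We give a short elementary proof, which yields the better bound $5g-3$. The same argument bounds the diameter of the complex of incompressible Seifert surfaces of genus at most $\ell$ by $5\ell-3$.

## 1. Introduction

Let $K\subset S^3$ be an oriented knot of genus $g\ge 1$ with exterior $E$. The knot is *atoroidal* if every incompressible torus in $E$ is boundary-parallel. A *Seifert surface* is a compact, connected, oriented surface properly embedded in $E$ whose boundary is one longitude, oriented like $K$. Isotopies may move this longitude in $\partial E$.

For $\ell\ge g$, the vertices of the complex $IS_\ell(K)$ are the isotopy classes of incompressible Seifert surfaces of genus at most $\ell$. Distinct vertices span a simplex if they have pairwise disjoint representatives. We write $d_\ell$ for the edge-path distance. The *Kakimizu complex* [K] is $MS(K)=IS_g(K)$.

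**Previous results.** For atoroidal $K$, Pelayo [P] and Sakuma and Shackleton [SS] bounded $\operatorname{diam}MS(K)$ by a quadratic function of $g$. Sakuma and Shackleton also proved the sharp bound $2$ for $g=1$, gave examples of diameter $2g-1$ for every $g$, and asked for a linear bound. Chen and Shen [CS] answered their question. They proved that $IS_\ell(K)$ is connected and that

$$
\operatorname{diam}MS(K)\le 6g-4,\qquad
\operatorname{diam}IS_\ell(K)\le 2\max\{4\ell+g-2,\ 3\ell+3g-4\}.
$$

To my knowledge these are the best previous bounds, and theirs is the only previous proof of a linear bound.

**Theorem.** *Let $K$ be an atoroidal knot of genus $g\ge1$, and let $\ell\ge g$. Any two incompressible Seifert surfaces $S,T$ of genus at most $\ell$ satisfy*

$$
d_\ell(S,T)\le 4g(S)+g(T)-3 .
$$

*In particular $IS_\ell(K)$ is connected, and*

$$
\operatorname{diam}MS(K)\le 5g-3,\qquad \operatorname{diam}IS_\ell(K)\le 5\ell-3 .
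$$

This contains both theorems of [CS]. Indeed $5g-3\le 6g-4$, strictly if $g\ge2$, and $5\ell-3<2(4\ell+g-2)$. We do not claim that the new bounds are sharp for $g\ge 2$.

**What is new.** The proof in [CS] reduces to hyperbolic knots and uses Fenley's theorem [F] to control peripheral intersection curves. It then performs repeated annulus surgeries to locate a "central zone" in the infinite cyclic cover, and constructs further essential tori to bound the two ends of the zone's complement. The case $g=1$ is quoted from [SS].

Our proof needs none of these steps. It uses atoroidality once, directly from the definition, and has three parts.

1. The two surfaces are disjoint outside some solid tori and a collar of $\partial E$.
2. The part where they are disjoint contributes at most $g(S)+g(T)-1$ to the distance.
3. After an isotopy, the solid tori and the collar together contribute at most $3g(S)-2$.

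The Euler characteristic count in the second part is a form of Chen and Shen's estimate for their central zone. The number $3g-2$, and the observation that an incompressible surface meets a region with abelian fundamental group in annuli, already appear in [SS]. The new ingredients are the use of the decomposition in the first part and the positioning in the third.

Like the earlier proofs, ours starts from Kakimizu's distance inequality, which holds for all knots. For $MS(K)$ it can be quoted from [K], so that Section 3 is the whole proof. To keep the paper self-contained, Section 4 proves the inequality for every $\ell$.

## 2. Preliminaries

The exterior $E$ is irreducible, and incompressible Seifert surfaces are $\pi_1$-injective. Closed surfaces in $E$ are orientable and separating. We call a closed curve *essential* if it is not null-homotopic in $E$. In particular, the longitude is essential.

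We use three classical facts.

**(A)** A connected subsurface of an incompressible Seifert surface that is bounded by essential curves is not a disc, and is $\pi_1$-injective in $E$.

**(B)** A compressible torus in $E$ bounds a solid torus in $E$ or lies in a ball in $E$. (Compress it to a sphere and use irreducibility; see [H, §1.2].)

**(C)** Consider a properly embedded $\pi_1$-injective annulus.

- In a solid torus, it is boundary-parallel [W1, §2].
- In $F\times[0,1]$, with $F$ a torus or an annulus, it is parallel into $F\times\{0\}$ if its boundary lies there. If instead it joins $F\times\{0\}$ to $F\times\{1\}$, an isotopy fixed on $F\times\{0\}$ makes it *vertical*, that is, of the form $c\times[0,1]$ [W2, §3].

### The level function

Let $S,T$ be transverse Seifert surfaces with disjoint boundaries. We call the circles of $S\cap T$ *double curves*. A loop in $E$ has the same algebraic intersection number with $S$ as with $T$, namely its linking number with $K$. Hence there is a locally constant function

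$$
h\colon E\setminus(S\cup T)\to\mathbb Z,
$$

unique up to an additive constant, which increases by $1$ on crossing $S$ in the positive direction and decreases by $1$ on crossing $T$ in the positive direction. Put

$$
w(S,T)=\max h-\min h .
$$

This is Kakimizu's covering distance, expressed without the infinite cyclic cover.

**Lemma (Kakimizu's inequality).** *If $S$ and $T$ are incompressible and have genus at most $\ell$, then $d_\ell(S,T)\le w(S,T)$.*

For minimal genus, and also with no restriction on the genus, this is due to Kakimizu [K, Proposition 3.1]. Versions of his argument that keep track of the genus appear in [KMY, §2] and [CS]. The form stated here also follows from [K] together with [PYZC, Theorem C].

## 3. Proof of the theorem

By the Lemma, it suffices to isotope $S$ and $T$ so that $w(S,T)\le 4g(S)+g(T)-3$.

Make the surfaces transverse, with disjoint boundaries. By the usual innermost disc isotopies, recalled in Section 4, we may assume that every double curve is essential.

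### Step 1. Enclose the double curves in solid tori and a collar

Remove from $E$ a thin open collar of $\partial E$ and thin open tubular neighbourhoods of the double curves. The resulting manifold is bounded by tori. It meets $S\cup T$ in disjoint, connected, properly embedded surfaces with essential boundary curves, which we call *pieces*. By (A), each piece is an annulus or has negative Euler characteristic. The second kind occurs, since $\chi(S)<0$.

Now also remove thin open neighbourhoods of the annular pieces. Let $X$ be a component of what remains that contains a piece. This piece has $\chi<0$, so by (A) the image of $\pi_1X$ in $\pi_1E$ is nonabelian.

Each component of $\partial X$ is a union of annuli with essential cores, glued along their boundaries. It is therefore a torus that lies in no ball of $E$. By atoroidality and (B), it cuts off from $E$ a solid torus or a collar of $\partial E$. That region has abelian fundamental group, so $X$ lies on the other side of the torus. Hence

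$$
E=X\cup V_0\cup V_1\cup\dots\cup V_r,
$$

where the $V_i$ are disjoint and are attached to $X$ along its boundary tori, $V_0$ is a collar of $\partial E$, and $V_1,\dots,V_r$ are solid tori.

By (A), each component of $S\cap V_i$ or $T\cap V_i$ has nontrivial abelian fundamental group, so it is an annulus. Thus

$$
\chi(S\cap X)=1-2g(S),\qquad \chi(T\cap X)=1-2g(T).
$$

By construction, $S\cap X$ and $T\cap X$ are disjoint and consist of pieces with $\chi<0$.

### Step 2. Two Euler characteristic counts

Let $m$ and $M$ be the minimum and maximum of $h$ on $X$. For each integer $k$ with $m<k\le M$, let $F_k$ be the union of those pieces in $X$ that have the values $k-1$ and $k$ on their two sides. Since $X$ is connected, $F_k$ is nonempty, so $\chi(F_k)<0$.

Together with some annuli and tori in $\partial X$, the surface $F_k$ forms the boundary of the closure of $X\cap\{h\ge k\}$. This boundary is a closed orientable surface, so $\chi(F_k)$ is even. Hence $\chi(F_k)\le-2$. Each piece in $X$ lies in exactly one $F_k$, and summing over $k$ gives

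$$
M-m\le g(S)+g(T)-1. \tag{1}
$$

Exactly one of the annuli of $S$ outside $X$ meets $\partial E$, and it joins $\partial E$ to $\partial X$. Let $n$ be the number of the others, so that $S\cap X$ has $2n+1$ boundary circles. A piece $P$ with $\chi(P)<0$ has at most $2-\chi(P)\le-3\chi(P)$ boundary circles. Therefore $2n+1\le 3(2g(S)-1)$, that is,

$$
n\le 3g(S)-2. \tag{2}
$$

### Step 3. Arrange the annuli so that only those of $S$ count

Choose a collar $\partial X\times[0,1]$ on the outside of $X$, with $\partial X\times\{0\}=\partial X$, whose component in $V_0$ is all of $V_0$. Call the second coordinate *height*. For an annulus $Q\subset\partial X$ and $0<t<1$, we call

$$
(\partial Q\times[0,t])\cup(Q\times\{t\})
$$

an *arch*. It has two vertical *walls* and a horizontal *roof*.

We isotope $S$, keeping $X$ fixed, so that outside $X$ it consists of $n$ arches and one vertical annulus. Work in one $V_i$ at a time. By (C), each annulus with both boundary circles on $\partial X$ cuts off a product region adjacent to $\partial X$. Again by (C), an annulus inside such a region cuts off a smaller one. So if there are such annuli, one of them cuts off a region containing no other. Push this annulus down to a low arch, make the remaining annuli vertical up to a slightly greater height, and repeat in the part of $V_i$ beyond that height. Eventually only the annulus meeting $\partial E$ can remain, and (C) makes it vertical.

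Do the same for $T$, independently of $S$. By rescaling heights separately for the two surfaces, arrange that

> all roofs of $S$ are lower than $\tfrac12$, and all roofs of $T$ are higher than $\tfrac12$.

After rounding corners, the surfaces are transverse and have disjoint boundaries. Nothing has changed in $X$, so we may normalize the new level function $h$ to agree with the old one there.

**Claim.** *Every point $x\in E\setminus(S\cup T)$ can be joined to $X$ by a path that misses $T$ and crosses $S$ only by descending through roofs, each at most once.*

*Proof.* We may assume $x\notin X$. The surfaces lie in the union of $X$ and the collar, so we can first move $x$ into the collar without crossing them. Perturb $x$ so that it is not directly above a wall, and descend vertically. If we meet no roof of $T$, we are done.

Otherwise, stop just above the first roof of $T$ that we meet. At this height $S$ consists of a single vertical annulus. That annulus meets the roof in at most one circle, which is parallel to the two edges of the roof. So we can move horizontally to one of the edges without crossing $S$. From there, descend vertically to $X$, just outside the wall.

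Since $T$ is embedded, a path that follows one of its arches this closely misses $T$. The path never rises and crosses no wall of $S$, which proves the Claim. $\square$

Descending through a given roof of $S$ changes $h$ by $\pm1$, with a sign that depends only on the roof. Suppose the change is $-1$ for $a$ of the roofs and $+1$ for the other $b$, so that $a+b=n$. The Claim gives

$$
m-b\le h(x)\le M+a\qquad\text{for all }x\in E\setminus(S\cup T).
$$

By (1) and (2),

$$
w(S,T)\le (M-m)+n\le 4g(S)+g(T)-3 .
$$

This proves the Theorem. $\blacksquare$

## 4. Proof of Kakimizu's inequality

This is Kakimizu's exchange argument, written in terms of $h$. It does not use atoroidality.

**A formula for $w$.** Since $E\setminus S$ is connected, every component of $E\setminus(S\cup T)$ is adjacent to $T$. The value of $h$ is larger by $1$ on the negative side of $T$ than on the positive side. So the values immediately on the negative side of $T$ have maximum $\max h$ and minimum $\min h+1$. Along a path $\gamma$ in $T$, these values change by the algebraic intersection number $\gamma\cdot S$. Hence

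$$
w(S,T)=1+\max\{\gamma\cdot S:\ \gamma\text{ a path in }T\text{ with endpoints off }S\}. \tag{3}
$$

**Inessential double curves.** Suppose some double curve is inessential. By incompressibility there are an innermost disc $D\subset S$ with $D\cap T=\partial D$ and a disc $D'\subset T$ with the same boundary. By irreducibility, $T$ is isotopic to $(T\setminus D')\cup D$. Pushing $D$ off $S$ then reduces the number of double curves.

The new disc misses $S$, so paths can be rerouted around it without changing their intersection number with $S$. By (3), $w$ does not increase. We may therefore assume that all double curves are essential.

**The induction.** We induct on $w=w(S,T)\ge1$. If $S\cap T=\emptyset$, then $d_\ell(S,T)\le1\le w$. Otherwise $w\ge2$, because the four quadrants around a double curve have values $j,\ j+1,\ j,\ j-1$ for some $j$. Normalize $h$ so that $0\le h\le w$, and put

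$$
R=\overline{\{h=w\}},\qquad Z=T\cup R\cup\overline{\{h=0\}} .
$$

It suffices to find an incompressible Seifert surface $T'$ that misses $Z$ and has $g(T')\le g(T)$. Indeed, put such a $T'$ in general position with respect to $S$, with $\partial T'\cap\partial S=\emptyset$. A path $\gamma$ in $T'$ misses $T$, so $\gamma\cdot S$ is the change in $h$ along $\gamma$. This is at most $w-2$, because $1\le h\le w-1$ on $T'\setminus S$. So (3) gives $w(S,T')\le w-1$, and by induction

$$
d_\ell(S,T)\le d_\ell(S,T')+1\le w .
$$

**The exchange.** The set $R$ occupies at most one quadrant at each double curve. Hence $A=R\cap S$ and $B=R\cap T$ are subsurfaces that have the same double curves in their boundaries and none in their interiors. Moreover, $R$ lies on the positive side of $A$ and on the negative side of $B$. It meets $\partial E$ either not at all or in an annulus between $\partial S$ and $\partial T$.

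Interchanging $S$ and $T$ while reversing the orientations of $K$, $S$ and $T$ leaves $h$ unchanged. We may therefore assume that the surfaces were named so that $\chi(A)\ge\chi(B)$.

The surface $F=(T\setminus B)\cup A$ is embedded and oriented. Its boundary is the single longitude $\partial T$ or $\partial S$, and $\chi(F)\ge\chi(T)$. Any closed component of $F$ contains a double curve, which is essential, so that component is not a sphere. Thus the component of $F$ with boundary has genus at most $g(T)$.

Push this component slightly to its negative side, and call the result $T'$. Near each corner it moves into the quadrant on the negative side of both $S$ and $T$, so it misses $T$. On the negative side of $A$ we have $h=w-1$, and on the negative side of $T\setminus B$ we have $1\le h\le w-1$. Hence $T'$ misses $Z$. Its boundary also misses $\partial S$.

**Compression.** Suppose $T'$ has a compressing disc $D$. Since $T$ is incompressible and misses $T'$, innermost disc surgery on $D$ makes it disjoint from $T$.

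The rest of the frontier of $Z$ consists of components of $S\setminus T$. These miss $T\cup T'$ and are $\pi_1$-injective by (A). The disc $D$ meets them in circles, so the same surgery makes $D$ disjoint from them too. Now $D$ misses $Z$.

Compress $T'$ along $D$ and keep the component with boundary. This lowers the genus and preserves $T'\cap Z=\emptyset$. After finitely many compressions $T'$ is incompressible, as required. $\blacksquare$

## References

[CS] X. Chen and W. Shen, *A linear bound on the diameter of the Kakimizu complex for hyperbolic knots*, arXiv:2508.03353.

[F] S. R. Fenley, *Quasi-Fuchsian Seifert surfaces*, Math. Z. 228 (1998), 221–227.

[H] A. Hatcher, *Notes on basic 3-manifold topology*, lecture notes, Cornell University.

[K] O. Kakimizu, *Finding disjoint incompressible spanning surfaces for a link*, Hiroshima Math. J. 22 (1992), 225–236.

[KMY] S. Kim, M. Miller and J. Yoo, *Non-split, alternating links bound unique Seifert surfaces in the 4-ball*, arXiv:2406.11718.

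[P] R. C. Pelayo, *Diameter bounds on the complex of minimal genus Seifert surfaces for hyperbolic knots*, Ph.D. thesis, California Institute of Technology, 2007.

[PYZC] G. Pan, C. You, J. Zhou and Y. Chen, *Exchange complexes and contractibility of the complex of incompressible Seifert surfaces*, arXiv:2609.09224.

[SS] M. Sakuma and K. J. Shackleton, *On the distance between two Seifert surfaces of a knot*, Osaka J. Math. 46 (2009), 203–221.

[W1] F. Waldhausen, *Eine Klasse von 3-dimensionalen Mannigfaltigkeiten. I*, Invent. Math. 3 (1967), 308–333.

[W2] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. (2) 87 (1968), 56–88.
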